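\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{tikz}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prob}[theorem]{Problem}

\newcommand{\bdry}{\partial}
\newcommand{\MN}{\mathrm{MN}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\rank}{rank}

\title{A doubled pretzel knot has Morse-Novikov genus at least two.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Baker and Manjarrez-Guti\'errez that the Morse-Novikov number of a genus one knot need not be realized by any genus one Seifert surface. The untwisted Whitehead double of the $(3,3,3)$ pretzel knot is an example. Two spanning disks of the unknot yield a genus two Seifert surface of handle number at most $4$, while Fox $3$-colorings show that every genus one Seifert surface has handle number at least $6$.
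\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a connected Seifert surface for an oriented link in $S^3$, and let $M_F$ be the link exterior cut open along $F$. A Heegaard splitting divides $M_F$ into two compression bodies, each made by attaching the same number $k$ of $1$-handles to a collar of one of the two copies of $F$. The least possible value of $2k$ is the {\em handle number} $h(F)$. (This is the count of \cite{Baker}, which is twice that of Goda \cite{Goda}.) For a knot $K$, the {\em Morse-Novikov number} $\MN(K)$ is the least handle number of a Seifert surface, and the {\em Morse-Novikov genus} $g_{\MN}(K)$ is the least genus of a Seifert surface attaining it.

Baker asked whether $g_{\MN}(K)$ always equals the Seifert genus $g(K)$ \cite{Baker}. He and Manjarrez-Guti\'errez showed that it does not \cite[Theorem 1.1]{BMG}, and this note gives a simpler proof of their result.

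\begin{theorem}[Baker and Manjarrez-Guti\'errez]\label{thm:main}
There are infinitely many knots $K$ with $g(K)=1$ and $g_{\MN}(K)\geq 2$.
\end{theorem}

Our knots are the untwisted Whitehead doubles of the $(p,p,p)$ pretzel knots, where $p$ is a positive odd multiple of $3$. The proof occupies Sections~\ref{sec:construction} and~\ref{sec:pretzel}. Section~\ref{sec:further}, which the theorem does not need, confirms that they also have the finer properties of the original examples: the genus one Seifert surface is unique and has handle number exactly $6$, and the genus two surface of handle number at most $4$ is incompressible.

The plan of comparing two Seifert surfaces of a Whitehead double is taken from \cite{BMG}, where it is adapted from Lyon \cite{Lyon}. Our knots are instances of that construction, with the companion lying in the Heegaard surface that bounds a neighborhood of a free Seifert surface. The idea of bounding the handle number from below by a surgery on the companion is also from \cite{BMG} and \cite[Lemma 3.5]{BMG-guts}. Upper bounds for doubles go back to Hirasawa and Rudolph \cite{HR}. They prove $\MN\leq 2n+2$ when the companion lies in a Heegaard surface of genus $n$, and remark that $2n$ suffices for suitable twistings.

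The simplification comes from viewing the double as an unknot whose exterior has been altered along one curve, and from the choice of companion. In \cite{BMG} the upper bound is obtained by drawing a Heegaard surface in a sutured manifold and decomposing its two sides along product disks. Here the splitting is inherited from the fibration of the unknot. The lower bound in \cite{BMG} passes through the uniqueness of the genus one surface, Goda's theorem on Murasugi sums, Kang's Seifert fibered surgeries \cite{Kang}, and the Heegaard genera of Seifert fibered spaces. Here these are replaced by a linking number and a group of order $18$. Beyond textbook arguments, we quote only the classical facts about genus and essential annuli stated in the proof of Lemma~\ref{lem:pretzel}.

\section{A construction from the unknot}\label{sec:construction}

Write the exterior of an unknot $O$ in the standard way as $Y=D^2\times(\R/2\pi\Z)$, where $D^2$ has radius $2$, and set $D_\theta=D^2\times\{\theta\}$. Let $U\subset Y$ be the unknotted clasped curve whose lifts to $\widetilde Y=D^2\times\R$ are
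\[U_i(t)=(\sin t,\ \sin 2t,\ 4\cos t+2\pi i),\qquad i\in\Z.\]
Then $O\cup U$ is a Whitehead link, and the $U_i$ form the familiar chain of Figure~\ref{fig:chain}; compare \cite{Rolfsen}. We use two features of this position.
\begin{itemize}
\item[(a)] The disks $D_0$ and $D_\pi$ meet $U$ in two and four points respectively, and they cut $Y$ into two cylinders. Each cylinder contains two arcs of $U$ on which $\theta$ is monotone, and one {\em turning arc} with both ends in $D_\pi$ and a single critical point of $\theta$. Straightening the arcs level by level identifies the cylinder with $D_0\times[0,1]$ so that the monotone arcs are vertical and the turning arc is an unknotted arc in a small ball $B$. This ball misses the vertical arcs and meets the boundary of the cylinder in a disk of $D_0\times\{1\}=D_\pi$.
\item[(b)] We have $\lk(U_i,U_{i+1})=\pm1$ and $\lk(U_{i-1},U_{i+1})=0$. In particular $O\cup U$ is not split.
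\end{itemize}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=0.5,yscale=0.7]
\foreach \x in {0,3.142,6.283}{\draw[dashed,gray] (\x,-1.5)--(\x,1.5);}
\foreach \x in {-6.283,0,6.283}{
  \draw[thick] (\x,1) arc (90:180:4 and 1);
  \draw[thick] (\x,-1) arc (270:360:4 and 1);}
\foreach \x in {-6.283,0,6.283}{
  \draw[thick,preaction={draw,white,line width=4pt}] (\x,1) arc (90:0:4 and 1);
  \draw[thick,preaction={draw,white,line width=4pt}] (\x,-1) arc (270:180:4 and 1);}
\node at (-7.3,0) {$U_{-1}$};
\node at (-1,0) {$U_0$};
\node at (7.8,0) {$U_1$};
\node at (-11.3,0) {$\cdots$};
\node at (11.3,0) {$\cdots$};
\node[below] at (0,-1.5) {$0$};
\node[below] at (3.142,-1.5) {$\pi$};
\node[below] at (6.283,-1.5) {$2\pi$};
\end{tikzpicture}
\caption{Three of the lifts of $U$, with the levels $\theta=0,\pi,2\pi$ dashed.}
\label{fig:chain}
\end{figure}

Let $J$ be a nontrivial knot with exterior $X$, meridian $\mu$, and Seifert longitude $\lambda$. Replace $N(U)$ by $X$, gluing $\lambda$ to the meridian of $U$ and $\mu$ to the longitude of $U$. The result is $S^3$ again, with the solid torus $V=S^3-\mathrm{int}\,N(U)$ as a neighborhood of $J$. Since the Whitehead link is symmetric, $O$ becomes an untwisted Whitehead double $K$ of $J$. Its exterior is
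\[M=W\cup_T X,\qquad\text{where } W=Y-\mathrm{int}\,N(U) \text{ and } T=\bdry N(U).\]
The torus $T$ is incompressible in $M$ because $J$ is knotted and $O\cup U$ is not split, so $K$ is nontrivial. Tubing $D_0$ along an arc of $U$ gives a genus one Seifert surface in $W$. Hence $g(K)=1$.

A Seifert surface $P$ for $J$ is {\em free} if cutting $X$ along $P$ gives a handlebody, necessarily of genus $2g(P)$. Let $Q=\pi_1(X)/\langle\!\langle\lambda\rangle\!\rangle$ be the fundamental group of $0$-surgery on $J$, and let $\rank Q$ be its least number of generators. An annulus is {\em essential} if it is incompressible and not boundary parallel.

\begin{theorem}\label{thm:bounds}
Let $J$ and $K$ be as above.
\begin{enumerate}
\item If $J$ has a free Seifert surface $P$ of genus $g$, then $K$ has a Seifert surface $G$ of genus $2g$ with $h(G)\leq 4g$.
\item If $X$ contains no essential annulus, then $h(F)\geq 2\rank Q$ for every genus one Seifert surface $F$ of $K$.
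\end{enumerate}
\end{theorem}

\begin{proof}
(1) The disks $D_0$ and $D_\pi$ meet $T$ in six copies of $\lambda$. Cap these off with six parallel copies of $P$ in $X$. This turns $D_0\cap W$ into a Seifert surface $G$ of genus $2g$, and $D_\pi\cap W$ into a disjoint Seifert surface $S$. The copies of $P$ cut $X$ into six handlebodies of genus $2g$, one in place of the tube around each of the six arcs in (a). Five of them are products $P\times[0,1]$, and we position the copies so that the sixth replaces the tube around a turning arc.

Now consider either cylinder $D_0\times[0,1]$ of (a). Replacing its two vertical tubes by copies of $P\times[0,1]$ turns it into $G\times[0,1]$. The complement in $B$ of the tube around the turning arc is just a collar of the annular wall of that tube. So replacing this tube by a handlebody turns $B$ into a copy of the same handlebody. The cylinder has thus become $G\times[0,1]$ with a genus $2g$ handlebody attached along a disk in $G\times\{1\}$, that is, with $2g$ $1$-handles attached. Hence $S$ is a Heegaard surface for $M_G$, and $h(G)\leq 4g$.

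\smallskip
(2) We first move $F$ into $W$ by the usual argument. Isotope $F$ to minimize $|F\cap T|$, and suppose this number is not zero. Since $F$ and $T$ are incompressible and $M$ is irreducible, each curve of $F\cap T$ is essential in both surfaces. In particular, none of the pieces into which $T$ cuts $F$ is a disk. The piece containing $\bdry F$ is not an annulus. Otherwise $K$, being null-homologous in $V$, would be isotopic to a meridian of $V$ and hence trivial. As $\chi(F)=-1$, all the other pieces are annuli. Those in $X$ are incompressible and therefore boundary parallel, and pushing an outermost one across $T$ contradicts minimality. So $F\subset W$.

We may now regard $F$ as a Seifert surface for $O$ that misses $N(U)$. Its lifts cut $\widetilde Y$ into consecutive translates $Y_i$, each a copy of $Y$ cut along $F$, which we number so that $U_i\subset Y_i$. Then
\[M_F=W_0\cup_T X,\qquad\text{where } W_0=Y_0-\mathrm{int}\,N(U_0),\]
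and $F_0=Y_{-1}\cap Y_0$ is one of the two copies of $F$ in $\bdry M_F$. Let $\ell\colon H_1(\widetilde Y-U_1)\to\Z$ be the linking number with $U_1$. On $\bdry N(U_0)$ the curve $\lambda$ is a meridian and $\mu$ is a longitude. So $\ell(\lambda)=0$ and, by (b), we may orient $\mu$ so that $\ell(\mu)=1$.

We claim that $\ell$ vanishes on $H_1(F_0)$. The surface $F_0$ divides the contractible space $\widetilde Y$ into $Z_-=\bigcup_{i<0}Y_i$ and $Z_+=\bigcup_{i\geq0}Y_i$, so the Mayer-Vietoris sequence gives
\[H_1(Z_-)\oplus H_1(Z_+)\cong H_1(F_0)\cong\Z^2.\]
The classes $[U_{-1}]\in H_1(Z_-)$ and $[U_0]\in H_1(Z_+)$ are both nonzero, since $\lk(U_{-1},U_0)\neq0$. Hence $H_1(Z_-)\cong\Z$. By (b), $\ell$ vanishes on its nonzero element $[U_{-1}]$, and therefore on all of it. As $F_0\subset Z_-$, the claim follows.

The map $\pi_1(W_0)\to Q$ given by $\gamma\mapsto\mu^{\ell(\gamma)}$ agrees on $\pi_1(T)$ with the quotient map $\pi_1(X)\to Q$. By van Kampen's theorem they combine into a surjection $\pi_1(M_F)\to Q$, which kills $\pi_1(F_0)$ by the claim. If $h(F)=2k$, then $M_F$ is built from a collar of $F_0$ with $k$ $1$-handles and $k$ $2$-handles. So $\pi_1(M_F)$ is generated by $\pi_1(F_0)$ and $k$ further elements, and $k\geq\rank Q$.
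\end{proof}

\section{Pretzel knots will do for $J$.}\label{sec:pretzel}

Let $p$ be a positive odd multiple of $3$, and let $J$ be the $(p,p,p)$ pretzel knot. It bounds a genus one Seifert surface $P$ made of two disks and three twisted bands. A neighborhood of $P$ is a neighborhood of a planar graph, so $P$ is free.

\begin{lemma}\label{lem:pretzel}
For this knot $\rank Q\geq3$. Moreover $J$ is nontrivial, and $X$ contains no essential annulus.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the group of maps $v\mapsto\pm v+w$ of the plane $(\Z/3)^2$. It consists of the translations and the point reflections $s_x(v)=2x-v$. Since $s_xs_y$ is translation by $2(x-y)$, the reflections in three non-collinear points generate $\Gamma$. No two elements generate $\Gamma$. Indeed, one of them would be a reflection, and after multiplying the other by it if necessary, both would be. But two reflections preserve a line through their centers, whereas $\Gamma$ is transitive on the plane.

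We have $s_ys_xs_y^{-1}=s_{-x-y}$. So, by the Wirtinger presentation, labeling the arcs of a diagram of $J$ by points of the plane defines a homomorphism $\pi_1(X)\to\Gamma$ whenever the three labels at each crossing sum to zero. (Such a labeling is a pair of Fox $3$-colorings.) In the standard pretzel diagram, label the three arcs joining the tops of the columns by three non-collinear points. Going down a column, each crossing changes the pair of labels by $(x,y)\mapsto(y,-x-y)$, or by its inverse for the opposite handedness. This map has order $3$. Hence the labels at the bottom of each column repeat those at the top, and the labeling closes up. We obtain a surjection $\pi_1(X)\to\Gamma$.

The longitude $\lambda$ is null-homologous, so its image is a translation $v\mapsto v+w$. This commutes with the image of $\mu$, a reflection, so $w=-w$ and thus $w=0$. Therefore $Q$ surjects onto $\Gamma$, and $\rank Q\geq3$.

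In particular $J$ is neither trivial nor a torus knot, as their groups are generated by two elements. So $g(J)=1$, and $J$ is prime by the additivity of genus. Nor is $J$ a cable of a nontrivial knot, since by Schubert's inequality the genus of a satellite is at least its winding number times the genus of its companion \cite[Proposition 2.10]{BZ}. Finally, a nontrivial knot with an essential annulus in its exterior is a composite, torus, or cable knot \cite[Lemma 15.26]{BZ}.
\end{proof}

Theorem~\ref{thm:bounds} now applies with $g=1$.

\begin{cor}\label{cor:doubles}
For the double $K$ of this pretzel knot, $\MN(K)\leq h(G)\leq4$, while $h(F)\geq6$ for every genus one Seifert surface $F$. Thus $g(K)=1$ and $g_{\MN}(K)\geq2$. \qed
\end{cor}

Different values of $p$ give different knots $K$, because the torus decomposition of $M$ determines $X$, and $J$ has determinant $3p^2$. This proves Theorem~\ref{thm:main}.

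\section{Further properties of the two Seifert surfaces}\label{sec:further}

\begin{lemma}
A knot $K$ of Corollary~\ref{cor:doubles} has only one genus one Seifert surface $F$ up to isotopy, and $h(F)=6$. Its genus two Seifert surface $G$ is incompressible.
\end{lemma}

\begin{proof}
Whitten shows that a double of a nontrivial knot that is neither a torus knot nor a cable has a unique minimal genus Seifert surface \cite{Whitten}. So $F$ is the plumbing of a Hopf band onto an untwisted annulus $A$ with core $J$. Plumbing on a fiber surface preserves the handle number \cite[Theorem 2]{Goda}, so it suffices to show $h(A)\leq6$.

Identify $M_A$ with $X$ so that the two copies of $A$ are $A_-=\bdry P\times[0,1]$ and the complementary annulus $A_+$ in $\bdry X$. Adding two $1$-handles and a $2$-handle to a collar of $A_-$ gives $P\times[0,1]$, whose complement is a genus two handlebody $H$. Add a third $1$-handle along a spanning arc of $A_+$ pushed into $H$. What remains is a collar of $A_+$ joined to a copy of $H$ along a disk, and this contributes two more $2$-handles. Attaching the $1$-handles first gives $h(A)\leq6$.

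Now suppose $G$ has a compressing disk, and choose one, $\Delta$, that meets $T$ minimally. The two copies of $P$ are incompressible in $X$, having minimal genus. The pair of pants $D_0\cap W$ is incompressible in $W$ because $\bdry W$ is. So $\Delta$ meets $T$, and the usual innermost circle and outermost arc surgeries show that $\Delta\cap T$ consists of arcs joining the two curves of $G\cap T$. An outermost such arc cuts off a subdisk of $\Delta$. This subdisk cannot lie in $X$, where the two curves bound different components of $G\cap X$. So it lies in $W$ and guides an isotopy of $U$ off $D_0$, contrary to (b).
\end{proof}

These knots may therefore replace the original examples in the connected sums of \cite[Theorem 1.2]{BMG}, for which $g_{\MN}-g$ is arbitrarily large.

\section{Problems}

The knots of Corollary~\ref{cor:doubles} are not fibered. So, as for the examples of \cite{BMG}, their Morse-Novikov number is $2$ or $4$. In the second case their Morse-Novikov genus is exactly two.

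\begin{prob}
Determine the Morse-Novikov number of an untwisted Whitehead double of the $(3,3,3)$ pretzel knot.
\end{prob}

Theorem~\ref{thm:bounds}(1) applies to free Seifert surfaces of every genus, but the proof of Theorem~\ref{thm:bounds}(2) uses that $F$ has genus one.

\begin{prob}
Is the Morse-Novikov genus unbounded among knots of genus one?
\end{prob}

\end{document}
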